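\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{wasysym}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\df}{\colon}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\alp}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\iot}{\iota}
\newcommand{\vph}{\varphi}
\newcommand{\Sig}{\Sigma}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\foa}{\pentagon}
\newcommand{\bul}{\bullet}

\title{Standard $n$-Angulations via the $3\times 3$ Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
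We give a short proof of the theorem of Geiß, Keller and Oppermann that an
$(n-2)$-cluster tilting subcategory of a triangulated category is
$n$-angulated if it is closed under the $(n-2)$-fold suspension. We write the
mapping cone as the cokernel of a degreewise split monomorphism and compute
this cokernel one triangle at a time with Verdier's $3\times 3$ lemma. The
argument applies to all triangulated categories and is the same for all
$n\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Context}
Geiß, Keller and Oppermann~\cite{GKO} introduced $n$-angulated categories
together with their main source of examples, the \emph{standard construction}.
It starts from a cluster tilting subcategory of a triangulated category and
obtains $n$-angles by splicing $n-2$ triangles. The hard part is to verify the
mapping cone axiom~(F4). In~\cite{GKO}, one begins with Neeman's theorem on
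cones of morphisms of triangles~\cite[Theorem~1.8]{Neeman91}, which is the case
$n=3$. One then builds the triangles underlying the cone from three kinds of
octahedra, follows matrix entries through these to recognize the morphisms of
the cone, and identifies the connecting morphism by a further computation.

Axiom~(F4) is not a consequence of the other axioms~\cite{HHZ,DM}. Equivalent
forms of it are given in~\cite{BT,LZ,CY}. There are versions of the standard
construction for extriangulated categories~\cite{HLN}, and for triangulated
categories with a Frobenius or dg model~\cite{Jasso,MN}.
Martensen~\cite{Martensen}, who takes the theorem of~\cite{GKO} as given,
proves a higher analogue of the $3\times 3$ lemma for standard $n$-angles.

In this note, we show that the classical $3\times 3$ lemma already yields the
theorem. The proof rests on two observations:
\begin{itemize}
\item repeated use of the $3\times 3$ lemma produces the cokernel of a
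degreewise split monomorphism of standard $n$-angles together with its
underlying triangles, provided we let it choose the last component of the
monomorphism;
\item a cone is a cokernel of this kind, and here any choice of the last
component will do.
\end{itemize}
Thus no matrix has to be followed through the induction, and all morphisms of
the cone, the connecting one included, are read off from one matrix product.
Neeman's theorem is recovered as a special case. Apart from the $3\times 3$
lemma we use only elementary properties of triangles, and no result on
$n$-angulated categories.

\subsection{Contents}
Section~\ref{s:axioms} recalls the axioms and the $3\times 3$ lemma.

In Section~\ref{s:standard}, we state the theorem and prove two lemmas on
towers of triangles. Their methods are familiar: the first uses the vanishing
of negative extensions as in the theory of Postnikov systems,
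cf.~\cite[Section~1]{Orlov}, and the second is the approximation argument of
Iyama and Yoshino~\cite[Section~3]{IY}.

In Section~\ref{s:cones}, we establish the two observations and deduce the
theorem. The description of a cone as a cokernel is the classical mapping
cylinder sequence, which is used in~\cite{GKO} to study weak isomorphisms.
Degreewise split monomorphisms whose last component is unique up to an
automorphism of the target also occur in~\cite{HHZ}, where they serve to refute
(F4) in an example. The way we obtain the rotation axiom from cones is taken
from~\cite{GKO}.

\section{Axioms}
\label{s:axioms}

\begin{defn}[see \cite{GKO}]
Fix $n\geq 3$, an additive category $\Fo$ and an automorphism $\Sig_n$
of~$\Fo$. By a \emph{sequence} $X_\bul=(X_k,\alp_k)$ we mean a diagram
\[
X_1\xra{\alp_1}X_2\xra{\alp_2}\cdots\xra{\alp_{n-1}}X_n\xra{\alp_n}\Sig_nX_1 .
\]
We extend the indices to $\mathbb{Z}$ by $X_{k+n}=\Sig_nX_k$ and
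$\alp_{k+n}=\Sig_n\alp_k$. The \emph{left rotation} of $X_\bul$ is the sequence
with morphisms $\alp_2,\ldots,\alp_n,(-1)^n\alp_{n+1}$. For $U\in\Fo$ and
$1\leq k\leq n$, the \emph{trivial} sequence $T^kU$ has $1_U$ as its $k$th
morphism and vanishes in the degrees not congruent to $k$ or $k+1$ modulo~$n$.

A \emph{morphism} $\vph$ from $X_\bul$ to $Y_\bul=(Y_k,\bet_k)$ is a family
$\vph_k\df X_k\ra Y_k$ with $\vph_{k+n}=\Sig_n\vph_k$ and
$\vph_{k+1}\alp_k=\bet_k\vph_k$ for all~$k$. Its \emph{cone} $C(\vph)$ is the
sequence whose $k$th morphism is
\[
\begin{pmatrix}-\alp_{k+1}&0\\ \vph_{k+1}&\bet_k\end{pmatrix}\df
X_{k+1}\oplus Y_k\ra X_{k+2}\oplus Y_{k+1}.
\]
A \emph{partial morphism} is a family $(\vph_1,\ldots,\vph_m)$, where $m<n$,
with $\vph_{k+1}\alp_k=\bet_k\vph_k$ for $1\leq k<m$.

Given a class $\foa$ of sequences, the triple $(\Fo,\Sig_n,\foa)$ is an
\emph{$n$-angulated category} if the following hold.
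\begin{itemize}
\item[(F1)]
\begin{itemize}
\item[(a)] Isomorphic copies, direct sums and direct summands of members of
$\foa$ lie in $\foa$.
\item[(b)] $T^1U\in\foa$ for every $U\in\Fo$.
\item[(c)] Every morphism of $\Fo$ is the first morphism of a member of $\foa$.
\end{itemize}
\item[(F2)] Left rotation and its inverse preserve $\foa$.
\item[(F3)] Every partial morphism $(\vph_1,\vph_2)$ between members of $\foa$
extends to a morphism~$\vph$.
\item[(F4)] Among the extensions in (F3), there is one with $C(\vph)\in\foa$.
\end{itemize}
\end{defn}

\subsection{The $3\times 3$ lemma}\label{ss:nine}
Let $\Tr$ be a triangulated category. As in~\cite{GKO}, its suspension $\Sig$
is taken to be an automorphism, and `triangle' means distinguished triangle. We
need the following part of Verdier's $3\times 3$ lemma,
see~\cite[Proposition~1.1.11]{BBD} or~\cite[Lemma~2.6]{May}.

\emph{Suppose that in the solid part of the diagram
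\begin{equation}\label{eq:nine}
\vcenter{\xymatrix{
A\ar[r]\ar[d]_{f} & X\ar[r]\ar[d]^{\iot} & A'\ar[r]\ar@{-->}[d]^{f'} &
 \Sig A\ar[d]^{\Sig f}\\
B\ar[r]\ar[d]_{g} & Z\ar[r]\ar@{-->}[d]^{\pi} & B'\ar[r]\ar@{-->}[d]^{g'} &
 \Sig B\ar[d]^{\Sig g}\\
C\ar@{-->}[r] & W\ar@{-->}[r] & C'\ar@{-->}[r] & \Sig C
}}
\end{equation}
the upper left square commutes, the two rows are triangles, and $(f,g)$ extends
to a triangle. Then there are objects $W$, $C'$ and dashed arrows such that the
diagram commutes, the third row is a triangle, and $(\iot,\pi)$ and $(f',g')$
extend to triangles.}

Recall also that if $(\iot,\pi)$ extends to a triangle and $\iot$ is a split
monomorphism, then $\pi$ is a split epimorphism and a cokernel of~$\iot$.

\section{Standard construction}
\label{s:standard}

From now on we write $d=n-2$ and $\Sig_n=\Sig^d$.

\begin{defn}[see \cite{IY,GKO}]
A functorially finite full subcategory $\Fo$ of $\Tr$ is \emph{$d$-cluster
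tilting} if, for every $X\in\Tr$, each of the conditions
\[
\Tr(X,\Sig^j\Fo)=0\ \text{ for } 0<j<d,
\qquad\qquad
\Tr(\Fo,\Sig^jX)=0\ \text{ for } 0<j<d
\]
is equivalent to $X\in\Fo$. In particular, $\Fo$ is then closed under finite
sums and summands, and each $A\in\Tr$ has a \emph{left approximation}, that is,
a morphism $A\ra X$ with $X\in\Fo$ through which all morphisms from $A$ to
objects of $\Fo$ factor.
\end{defn}

\begin{defn}
A \emph{tower} of length $m\geq 1$ in $\Tr$ consists of an object $X_1=A_1$ and
triangles
\[
A_{k-1}\xra{a_k}X_k\xra{b_k}A_k\xra{c_k}\Sig A_{k-1}\qquad(2\leq k\leq m).
\]
We put $b_1=1_{X_1}$ and $\alp_k=a_{k+1}b_k$ for $1\leq k<m$. For $m\geq 2$ we
put
\[
\partial_m=(\Sig^{m-2}c_2)\cdots(\Sig c_{m-1})\,c_m\df A_m\ra\Sig^{m-1}X_1 .
\]
The \emph{splice} of a tower of length $n-1$ is the sequence
\[
X_1\xra{\alp_1}\cdots\xra{\alp_{n-2}}X_{n-1}\xra{\alp_{n-1}}X_n
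\xra{\alp_n}\Sig_nX_1
\]
in $\Tr$ with $X_n=A_{n-1}$, $\alp_{n-1}=b_{n-1}$ and $\alp_n=\partial_{n-1}$.
It satisfies $\alp_{k+1}\alp_k=0$ for $1\leq k<n$. A splice is called
\emph{standard} if $X_1,\ldots,X_n$ lie in~$\Fo$. These are the $n$-angles
of~\cite{GKO}, where the inner objects $A_k$ are denoted by $X_{k+0.5}$.
\end{defn}

\begin{theo}[{\cite[Theorem~1]{GKO}}]\label{thm}
Let $n\geq 3$, and let $\Fo$ be an $(n-2)$-cluster tilting subcategory of a
triangulated category $\Tr$ with $\Sig^{n-2}\Fo\subseteq\Fo$. If $\foa$ denotes
the class of standard sequences, then $(\Fo,\Sig^{n-2},\foa)$ is $n$-angulated.
\end{theo}

We keep these hypotheses for the rest of the paper.

\begin{rems}\label{rems:first}
(a) Let $F,F'\in\Fo$ and $0<j<d$. We have
$\Tr(\Sig^{-d}F,\Sig^jF')\cong\Tr(F,\Sig^j\Sig^dF')=0$, so $\Sig^{-d}F\in\Fo$,
and $\Sig_n$ restricts to an automorphism of~$\Fo$. Moreover
$\Tr(\Sig^jF,F')\cong\Tr(\Sig^dF,\Sig^{d-j}F')=0$, that is,
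\begin{equation}\label{eq:neg}
\Tr(\Sig^j\Fo,\Fo)=0\quad\text{for }0<j<d.
\end{equation}

(b) Since triangles are closed under isomorphisms and direct sums, so are
standard sequences.

(c) The trivial sequences $T^kU$ are standard. For $k<n$, take the tower with
$A_k=U$ and $A_j=0$ for $j\neq k$. For $k=n$, take $A_1=\Sig^{-d}U$ and the
triangles $A_{j-1}\ra 0\ra\Sig A_{j-1}\xra{1}\Sig A_{j-1}$.
\end{rems}

\begin{lem}\label{lem:factor}
Consider a tower of length $m\leq n-1$ with $X_1,\ldots,X_m\in\Fo$, and a
morphism $f\df A_m\ra F$ with $F\in\Fo$ and $fb_m=0$. If $m<n-1$, then $f=0$.
If $m=n-1$, then $f$ factors through $\partial_{n-1}$.
\end{lem}

\begin{proof}
The case $m=1$ is trivial. Otherwise, $f$ factors through $c_m$. For
$1\leq j\leq m-2$, any morphism $\Sig^jA_{m-j}\ra F$ vanishes on
$\Sig^jX_{m-j}$ by~\eqref{eq:neg}, and hence factors through $\Sig^jc_{m-j}$.
So $f=t\partial_m$ for some $t\df\Sig^{m-1}X_1\ra F$. If $m<n-1$, then $t=0$
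by~\eqref{eq:neg}.
\end{proof}

The next lemma is needed only for (F1). As usual, $\bet\df Y\ra Z$ is a
\emph{weak cokernel} of $\alp\df X\ra Y$ in $\Fo$ if
$\Fo(Z,F)\ra\Fo(Y,F)\ra\Fo(X,F)$ is exact for all $F\in\Fo$.

\begin{lem}\label{lem:complete}
Let $2\leq m\leq n-1$, and let $X_1\xra{\alp_1}\cdots\xra{\alp_{m-1}}X_m$ be
morphisms in $\Fo$ such that $\alp_k$ is a weak cokernel of $\alp_{k-1}$ for
$1<k<m$. Then they are the first $m-1$ morphisms of a standard sequence.
\end{lem}

\begin{proof}
We begin a tower with a triangle on $a_2=\alp_1$. Once it has length $k$, where
$2\leq k\leq n-2$, we extend it by a triangle on a left approximation
$a_{k+1}\df A_k\ra X_{k+1}$. If $k\geq m$, we take any left approximation. If
$k<m$, then $\alp_ka_kb_{k-1}=\alp_k\alp_{k-1}=0$, so $\alp_ka_k=0$ by
Lemma~\ref{lem:factor}, and we can write $\alp_k=a_{k+1}b_k$. This $a_{k+1}$ is
a left approximation. Indeed, for $f\df A_k\ra F$ with $F\in\Fo$ we have
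$fb_k\alp_{k-1}=0$, so $fb_k=g\alp_k=ga_{k+1}b_k$ for some $g$, and
$f=ga_{k+1}$ by Lemma~\ref{lem:factor}.

We claim that $\Tr(A_k,\Sig^jF)=0$ for $F\in\Fo$ and $0<j<k-1\leq d$. In the
exact sequence
\[
\Tr(X_k,\Sig^{j-1}F)\ra\Tr(A_{k-1},\Sig^{j-1}F)\ra\Tr(A_k,\Sig^jF)\ra
\Tr(X_k,\Sig^jF)=0,
\]
the first map is onto if $j=1$, since $a_k$ is a left approximation for
$k\geq 3$. If $j>1$, the second term vanishes by induction on~$k$. This proves
the claim. For $k=n-1$ it says that $A_{n-1}\in\Fo$, so the splice of the tower
is standard.
\end{proof}

\section{Cones as cokernels}
\label{s:cones}

\begin{lem}\label{lem:coker}
Every partial morphism $(\iot_1,\ldots,\iot_{n-1})$ between standard sequences
$X_\bul=(X_k,\alp_k)$ and $Z_\bul=(Z_k,\zeta_k)$ extends to a morphism $\iot$
with the following property: if $\iot_1,\ldots,\iot_n$ are split monomorphisms,
then the degreewise cokernel of $\iot$ is standard.
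\end{lem}

\begin{proof}
Choose towers $(A_k,a_k,b_k,c_k)$ for $X_\bul$ and $(B_k,a'_k,b'_k,c'_k)$ for
$Z_\bul$. For $k=1,\ldots,n-1$ we construct triangles
\[
A_k\xra{f_k}B_k\xra{g_k}C_k\ra\Sig A_k
\qquad\text{with}\qquad f_kb_k=b'_k\iot_k,
\]
starting with any triangle on $f_1=\iot_1$. Let $2\leq k\leq n-1$. We have
\[
(\iot_ka_k-a'_kf_{k-1})\,b_{k-1}=\iot_k\alp_{k-1}-\zeta_{k-1}\iot_{k-1}=0,
\]
so $\iot_ka_k=a'_kf_{k-1}$ by Lemma~\ref{lem:factor}. The $3\times 3$ lemma
now gives a commutative diagram
\[
\xymatrix{
A_{k-1}\ar[r]^{a_k}\ar[d]_{f_{k-1}} & X_k\ar[r]^{b_k}\ar[d]^{\iot_k} &
 A_k\ar[r]^-{c_k}\ar@{-->}[d]^{f_k} & \Sig A_{k-1}\ar[d]^{\Sig f_{k-1}}\\
B_{k-1}\ar[r]^{a'_k}\ar[d]_{g_{k-1}} & Z_k\ar[r]^{b'_k}\ar@{-->}[d]^{\pi_k} &
 B_k\ar[r]^-{c'_k}\ar@{-->}[d]^{g_k} & \Sig B_{k-1}\ar[d]^{\Sig g_{k-1}}\\
C_{k-1}\ar@{-->}[r] & W_k\ar@{-->}[r] & C_k\ar@{-->}[r] & \Sig C_{k-1}
}
\]
as in~\eqref{eq:nine}, whose third column supplies the next triangle.

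The bottom rows form a tower. Let $W_\bul$ be its splice, and put
$\iot_n=f_{n-1}$, $\pi_1=g_1$ and $\pi_n=g_{n-1}$. Since all squares commute,
we have morphisms $X_\bul\xra{\iot}Z_\bul\xra{\pi}W_\bul$, and
$(\iot_k,\pi_k)$ extends to a triangle for $1\leq k\leq n$. If the $\iot_k$ are
split monomorphisms, then $W_\bul$ is therefore the cokernel of $\iot$, and
$W_k$ lies in $\Fo$ because it is a summand of~$Z_k$.
\end{proof}

\begin{prp}\label{prp:cone}
Every partial morphism $(\vph_1,\ldots,\vph_{n-1})$ between standard sequences
$X_\bul=(X_k,\alp_k)$ and $Y_\bul=(Y_k,\bet_k)$ extends to a morphism whose
cone is standard.
\end{prp}

\begin{proof}
The sequence $Z_\bul=T^1X_2\oplus\cdots\oplus T^nX_{n+1}\oplus Y_\bul$ is
standard by Remarks~\ref{rems:first}. Its terms are
$Z_k=X_k\oplus X_{k+1}\oplus Y_k$. Its morphisms $\zeta_k$, and a partial
morphism $(\iot_1,\ldots,\iot_{n-1})$ from $X_\bul$ to $Z_\bul$, are given by
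\begin{equation}\label{eq:iota}
\zeta_k=\begin{pmatrix}0&1&0\\0&0&0\\0&0&\bet_k\end{pmatrix},
\qquad
\iot_k=\begin{pmatrix}1\\ \alp_k\\ -\vph_k\end{pmatrix}.
\end{equation}
Let $\iot$ be an extension as in Lemma~\ref{lem:coker}, and denote the three
components of $\iot_n$ by $u$, $v$ and $-\vph_n$. The first and third
components of the equations $\iot_n\alp_{n-1}=\zeta_{n-1}\iot_{n-1}$ and
$\zeta_n\iot_n=(\Sig_n\iot_1)\alp_n$ read
\begin{align*}
u\alp_{n-1}&=\alp_{n-1}, & \vph_n\alp_{n-1}&=\bet_{n-1}\vph_{n-1},\\
v&=\alp_n, & \bet_n\vph_n&=(\Sig_n\vph_1)\alp_n .
\end{align*}
Thus $\vph=(\vph_1,\ldots,\vph_n)$ is a morphism. Moreover,
Lemma~\ref{lem:factor} shows that $u=1+t\alp_n$ for some
$t\df X_{n+1}\ra X_n$. The automorphism
\[
\theta=\begin{pmatrix}1&-t&0\\0&1&0\\0&0&1\end{pmatrix}
\]
of $Z_n$ satisfies $\theta\zeta_{n-1}=\zeta_{n-1}$ and $\zeta_n\theta=\zeta_n$,
so $(1,\ldots,1,\theta)$ is an automorphism of $Z_\bul$. Composing $\iot$ with
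it preserves the property stated in Lemma~\ref{lem:coker}. We may therefore
assume that~\eqref{eq:iota} holds for $k=n$ as well.

Now each $\iot_k$ is a split monomorphism, so the cokernel of $\iot$ is
standard. In degree $k$, it is given by
\[
p_k=\begin{pmatrix}-\alp_k&1&0\\ \vph_k&0&1\end{pmatrix}\df
Z_k\ra X_{k+1}\oplus Y_k .
\]
As $p_k$ is the identity on the last two summands, the $k$th morphism of the
cokernel consists of the last two columns of
\[
p_{k+1}\zeta_k=
\begin{pmatrix}0&-\alp_{k+1}&0\\0&\vph_{k+1}&\bet_k\end{pmatrix}
\qquad(1\leq k\leq n).
\]
Hence the cokernel is $C(\vph)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We start with the rotation axiom.

(F2): Let $X_\bul$ be standard. By Proposition~\ref{prp:cone} with $Y_\bul=0$,
the sequence with morphisms $-\alp_2,\ldots,-\alp_{n+1}$ is standard. The signs
$(-1)^{k-1}$ in degrees $k=1,\ldots,n$ define an isomorphism from it to the
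left rotation of $X_\bul$. Conversely, if the left rotation of a sequence
$X_\bul$ is standard, then so is its $2n$-fold left rotation, which is
$\Sig^{2d}X_\bul$. Since the even power $\Sig^{-2d}$ preserves triangles and
$\Fo$, the sequence $X_\bul$ is standard.

In a standard sequence, $\alp_n$ is a weak cokernel of $\alp_{n-1}$ by
Lemma~\ref{lem:factor}. Rotating, we find that
\begin{equation}\label{eq:exact}
\alp_k\text{ is a weak cokernel of }\alp_{k-1}\text{ for all }k\in\mathbb{Z}.
\end{equation}

(F3) and (F4): Let $(\vph_1,\ldots,\vph_k)$ be a partial morphism between
standard sequences, where $2\leq k\leq n-2$. Then
$\bet_k\vph_k\alp_{k-1}=\bet_k\bet_{k-1}\vph_{k-1}=0$, so by~\eqref{eq:exact}
there is $\vph_{k+1}$ with $\vph_{k+1}\alp_k=\bet_k\vph_k$. Hence every partial
morphism $(\vph_1,\vph_2)$ extends to one of the form
$(\vph_1,\ldots,\vph_{n-1})$, and Proposition~\ref{prp:cone} applies.

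(F1): Part~(c) is the case $m=2$ of Lemma~\ref{lem:complete}. By
Remarks~\ref{rems:first}, only closure under summands remains. Let $Z_\bul$ be
standard, and let $i\df X_\bul\ra Z_\bul$ and $r\df Z_\bul\ra X_\bul$ satisfy
$ri=1$. Then $X_\bul$ inherits~\eqref{eq:exact} from $Z_\bul$. By
Lemma~\ref{lem:complete}, its part $X_1\ra\cdots\ra X_{n-1}$ is the beginning
of a standard sequence $X'_\bul$. By Lemma~\ref{lem:coker},
$(i_1,\ldots,i_{n-1})$ extends to a morphism $i'\df X'_\bul\ra Z_\bul$. The
morphism $ri'\df X'_\bul\ra X_\bul$ has the form $(1,\ldots,1,\psi)$. Both
sequences satisfy~\eqref{eq:exact}, so $\Fo(\psi,F)$ is bijective for all
$F\in\Fo$ by the five lemma. Thus $\psi$ is invertible, and
$X_\bul\cong X'_\bul$ is standard.
\end{proof}

\begin{rems}
(a) The octahedral axiom of $\Tr$ enters only through the $3\times 3$ lemma, in
Lemma~\ref{lem:coker}. For $n=3$ we have $\Fo=\Tr$, and
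Proposition~\ref{prp:cone} is Neeman's theorem~\cite[Theorem~1.8]{Neeman91}.

(b) Proposition~\ref{prp:cone} allows all components but the last to be
prescribed. This form of the cone axiom is among those studied by Cheng and
Yang~\cite{CY}.
\end{rems}

\end{document}
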